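\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow-up of the critical norm]{Blow-up of the Critical Norm at the Self-Similar Rate for Fractional and Classical NLS with Radial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial solutions of $i\partial_tu-(-\Delta)^su=-|u|^{p-1}u$ in dimension $d\geq2$, for $\frac12\leq s\leq1$ and mass-supercritical, energy-subcritical powers $p<1+4s$. We prove that if the $\dot H^s$ norm blows up at a finite time $T$, then the scale-invariant Lebesgue and Sobolev norms grow at least like $|\log(T-t)|^{1/p_c}$ and $|\log(T-t)|^{1/2}$, with constants independent of the solution. For $s=1$ this replaces the small exponent in a theorem of Merle and Rapha\"el by the exponents of self-similar collapse. The range $s<1$ includes the half-wave equation. The proof uses a localized virial identity to bound a weighted mass from below at every scale.
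\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{105mm}
{\small {\bf Key Words:} fractional Schr\"odinger equation; blow-up; critical norm; virial identity.}\\
{\small {\bf AMS Classification:} 35Q55, 35B44, 35R11.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns singular solutions of the focusing equation
\begin{equation}\label{eq}
i\partial_tu-(-\Delta)^su=-|u|^{p-1}u,\qquad (t,x)\in[0,T)\times\R^d .
\end{equation}
As $s$ runs from $\frac12$ to $1$, it passes from the half-wave equation to the nonlinear Schr\"odinger equation (NLS). It has the scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto R^{\frac{2s}{p-1}}u(R^{2s}t,Rx),
\end{equation}
which preserves the norms of $\dot H^{s_c}$, of $L^{p_c}$ and of the Lorentz spaces $L^{p_c,q}$, where
$$s_c=\frac d2-\frac{2s}{p-1},\qquad p_c=\frac{d(p-1)}{2s}.$$
The conserved energy is
$$E[u]=\frac12K(u)-\frac1{p+1}P(u),\qquad K(u)=\|(-\Delta)^{s/2}u\|_{L^2}^2,\quad P(u)=\|u\|_{L^{p+1}}^{p+1}.$$
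We assume throughout that
\begin{equation}\label{range}
d\geq2,\qquad \tfrac12\leq s\leq 1,\qquad 0<s_c<s,\qquad p<1+4s .
\end{equation}
When $d\geq3$, the last condition follows from the others.

The local theory does not decide whether a critical norm must diverge at a singularity, or how fast. For $s=1$ and radial data, Merle and Rapha\"el \cite{MR} proved that
\begin{equation}\label{MRbound}
\|u(t)\|_{L^{p_c}}\geq|\log(T-t)|^{\gamma_0}
\end{equation}
near the blow-up time, for some small $\gamma_0=\gamma_0(d,p)>0$. Cardoso and Farah \cite{CF} carried this over to the inhomogeneous NLS.

Self-similar collapse indicates what the exponent should be. Its profiles decay like $|x|^{-2/(p-1)}$, so each dyadic annulus between the radii $\sqrt{T-t}$ and $1$ contributes the same amount to a critical norm. The resulting rates are $|\log(T-t)|^{1/p_c}$ in $L^{p_c}$ and $|\log(T-t)|^{1/2}$ in $\dot H^{s_c}$. We refer to \cite{BMR, DS} for the profiles and to \cite{MRS1, Li} for $H^1$ solutions in this regime. The question is whether every radial blow-up solution grows at least this fast.

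For $\frac12<s<1$, Boulenger, Himmelsbach and Lenzmann \cite{BHL} showed that radial solutions of negative energy blow up in finite time. Dinh \cite{Dinh} studied radial blow-up solutions under the hypothesis that their $\dot H^{s_c}$ norm stays bounded. To our knowledge, it has not been shown that a critical norm must diverge when $s<1$.

We prove the self-similar lower bound in the whole range \eqref{range}. By a \emph{solution} we mean a distributional solution with constant energy which is continuous in time with values in the space $X=\dot H^s\cap L^r$. Here $r$ is slightly larger than $p_c$ and is fixed in Section 2. The space $X$ contains $H^s$ and $\dot H^{s_c}\cap\dot H^s$. When $s=\frac12$, we also require $u$ to be bounded in $H^\sigma_{\rm loc}$ on compact time intervals, for some $\sigma>\frac12$. We write $E_+=\max(E[u],0)$.

\begin{theorem}\label{main}
Assume \eqref{range} and let $1\leq q<\infty$. There are $C,c>0$, depending only on $d,s,p,q$, such that every radial solution $u$ of \eqref{eq} on $[0,T)$ has the following properties.

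{\rm(i)} For every $t\in(0,T)$,
\begin{equation}\label{apriori}
\|u(t)\|_{\dot H^s}\leq C\Big(t^{-\frac{s-s_c}{2s}}+E_+^{1/2}\Big)\exp\Big(C\|u(t)\|_{L^{p_c,q}}^q\Big).
\end{equation}

{\rm(ii)} If $T<\infty$ and $\limsup_{t\to T}\|u(t)\|_{\dot H^s}=\infty$, then for all $t$ close to $T$,
$$\|u(t)\|_{L^{p_c,q}}\geq c\,|\log(T-t)|^{1/q}.$$
In particular, for some $c'=c'(d,s,p)>0$ and all $t$ close to $T$,
\begin{equation}\label{rates}
\|u(t)\|_{L^{p_c}}\geq c'|\log(T-t)|^{1/p_c},\qquad
\|u(t)\|_{\dot H^{s_c}}\geq c'|\log(T-t)|^{1/2}.
\end{equation}
\end{theorem}

For the cubic NLS in $\R^3$, the first bound reads $\int|u(t)|^3dx\gtrsim|\log(T-t)|$. Theorem \ref{main} follows from a statement about a single scale. With an exponent $a$ slightly larger than $2s_c$, also fixed in Section 2, put
$$\mu_R(u)=\int_{\R^d}\langle x/R\rangle^{-a}|u(x)|^2dx .$$

\begin{theorem}\label{scales}
Assume \eqref{range}. There are $e_0,\eps_0>0$, depending only on $d,s,p$, with the following property. If $u$ is a radial solution on $[0,t]$ and $R>0$ satisfies
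\begin{equation}\label{window}
R^{2s}\leq t,\qquad R^{2(s-s_c)}E[u]\leq e_0,\qquad R^{2(s-s_c)}K(u(t))\geq1,
\end{equation}
then
$$R^{-2s_c}\mu_R(u(t))\geq\eps_0 .$$
\end{theorem}

\begin{remark}
The two sides of \eqref{apriori} are evaluated at the same time, and the mass does not appear. The estimate also applies to global solutions, and it gives more than \eqref{rates} whenever $\log K(u(t))\gg|\log(T-t)|$.
\end{remark}

\begin{remark}
For $\frac d{2d-1}<s\leq1$, radial $H^s$ data generate solutions in our sense, and a finite lifespan forces the $\dot H^s$ norm to blow up; see \cite{Caz, GW, Dinh}. In that range, \eqref{rates} therefore holds for every radial $H^s$ solution with finite lifespan. For smaller $s$, the theorems are a priori statements about solutions in the class above. Radial $H^1$ solutions of the half-wave equation are constructed in \cite{BGV}.
\end{remark}

\begin{remark}
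For $s=1$ the rates \eqref{rates} are those of the self-similar regime; see \cite{Li}. For $s<1$ they are the rates predicted by scaling, but we do not construct solutions attaining them. We also do not treat non-radial data, or the powers $p\geq1+4s$ in dimension two.
\end{remark}

The plan of running the solution backwards and finding mass at many scales is due to Merle and Rapha\"el \cite{MR}. Our argument differs from theirs in two places.

First, their estimates at a given scale involve the full critical norm, which causes the loss in \eqref{MRbound}. We argue by contradiction from the smallness of the single number $R^{-2s_c}\mu_R$, so all constants are absolute. The slow decay of the weight plays the role of a frequency envelope \cite{Tao}.

Second, they use the identity for the second derivative of a localized variance, which is not available for $s<1$. We use only the first order virial identity of \cite{BHL}, a fractional version of that of Ogawa and Tsutsumi \cite{OT}, together with a bound for the flux of a localized mass. These two tools were combined by Sun, Wang, Yao and Zheng \cite{SWYZ} for solutions bounded in $H^s$. Here we need versions which involve neither the total mass nor an upper bound on $K$.

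Section 2 contains the weighted estimates. In Section 3 we deduce Theorem \ref{main} from Theorem \ref{scales}, and in Section 4 we prove Theorem \ref{scales}. The appendix justifies the virial identity at our level of regularity and records two upper bounds on the blow-up rate.

\section{Notations and Preliminaries}

We write $D^\sigma=(-\Delta)^{\sigma/2}$, $f(u)=|u|^{p-1}u$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Implicit constants depend only on $d,s,p,q$, unless stated otherwise. We fix a radial, non-increasing $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ for $|x|\leq1$ and $\chi=0$ for $|x|\geq2$.

Set
$$\theta=\frac{p-1}{4s},\qquad \omega=\frac{p+1}2-d\theta=2\theta(s-s_c).$$
Then $2s_c=d-\frac1\theta$, and \eqref{range} gives $\frac1d<\theta<1$ and $\omega>0$. The Gagliardo--Nirenberg inequality becomes
\begin{equation}\label{GN}
P(g)\lesssim K(g)^{d\theta}\|g\|_{L^2}^{2\omega}.
\end{equation}
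The number $a_*=\frac{2s\theta(d-1)}{1+(2s-1)\theta}$ satisfies
$$a_*-2s_c=\frac{2(1-\theta)(s-s_c)}{1+(2s-1)\theta}>0,\qquad 2s-a_*=\frac{2s\omega}{1+(2s-1)\theta}>0 .$$
We may therefore fix $a$ and $r$, depending only on $d,s,p$, such that
\begin{equation}\label{achoice}
2s_c<a<a_*<2s,\qquad p_c<r<\min\Big(p+1,\frac{2d}{d-a}\Big).
\end{equation}
Put $w(x)=\langle x\rangle^{-a}$. We will often use
\begin{equation}\label{mono}
\mu_R\leq\mu_\rho\leq(\rho/R)^a\mu_R\qquad\text{for }\rho\geq R .
\end{equation}

Let $X$ be the completion of $C_c^\infty$ for the norm $\|u\|_{L^r}+\|D^su\|_{L^2}$. It embeds in $L^{p+1}$ by the Gagliardo--Nirenberg inequality, and in $L^2(w\,dx)$ by H\"older's inequality. Thus $K$, $P$ and $\mu_R$ are continuous on $X$.

\begin{lemma}\label{cutoff}
Suppose $|\psi|+|\nabla\psi|\lesssim w^{1/2}$. Then for $u\in X$ and $R>0$,
$$\|\psi(\cdot/R)u\|_{L^2}^2\lesssim\mu_R(u),\qquad K(\psi(\cdot/R)u)\lesssim K(u)+R^{-2s}\mu_R(u).$$
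\end{lemma}

\begin{proof}
By scaling we take $R=1$. Only the second bound with $s<1$ needs an argument. In that case $K(g)$ is a constant multiple of $\iint|g(x)-g(y)|^2|x-y|^{-d-2s}dxdy$. Write
$$(\psi u)(x)-(\psi u)(y)=\psi(x)\big(u(x)-u(y)\big)+\big(\psi(x)-\psi(y)\big)u(y).$$
The first term contributes $O(K(u))$. Since $w(x)\lesssim w(y)\langle x-y\rangle^a$, we have
$$|\psi(x)-\psi(y)|^2\lesssim w(y)\min(|x-y|^2,|x-y|^a).$$
As $a<2s<2$, the second term contributes $O(\mu_1(u))$.
\end{proof}

We recall two radial Sobolev inequalities.

\begin{lemma}[\cite{Strauss, CO}]\label{strauss}
If $g$ is radial and $\frac12<\sigma<\frac d2$, then
$$|x|^{d-1}|g(x)|^2\lesssim\|g\|_{L^2}\|\nabla g\|_{L^2},\qquad |x|^{\frac d2-\sigma}|g(x)|\lesssim_\sigma\|g\|_{\dot H^\sigma}.$$
\end{lemma}

\begin{lemma}\label{exterior}
For radial $u\in X$ and $R>0$,
$$\int_{|x|\geq R}|u|^{p+1}dx\lesssim R^{-2s\theta(d-1)}\mu_R^{1+(2s-1)\theta}\big(K+R^{-2s}\mu_R\big)^\theta .$$
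\end{lemma}

\begin{proof}
Let $g\in H^s$ be radial, let $g_j$ be its Littlewood--Paley piece at frequency $2^j$, and put $\beta=\frac12-\frac1{p+1}\in(0,s)$. The first inequality of Lemma \ref{strauss}, interpolated with $L^2$, gives
$$\|g_j\|_{L^{p+1}(|x|\geq\rho)}\lesssim\rho^{-(d-1)\beta}2^{j\beta}\min\big(\|g\|_{L^2},2^{-js}\|D^sg\|_{L^2}\big).$$
We sum over $j\in\mathbb Z$ and use $(p+1)\beta=2s\theta$ to get
$$\int_{|x|\geq\rho}|g|^{p+1}dx\lesssim\rho^{-2s\theta(d-1)}K(g)^\theta\|g\|_{L^2}^{2+2(2s-1)\theta}.$$
Now take $\rho=2^kR$ with $k\geq0$, and $g=\chi(\cdot/2\rho)u$. Lemma \ref{cutoff} and \eqref{mono} give $\|g\|_{L^2}^2\lesssim2^{ka}\mu_R$ and $K(g)\lesssim K(u)+R^{-2s}\mu_R$. Hence the integral of $|u|^{p+1}$ over $\rho\leq|x|\leq2\rho$ obeys the claimed bound with the extra factor $2^{-k(a_*-a)(1+(2s-1)\theta)}$. This is summable in $k$.
\end{proof}

If $u$ is a solution, then
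\begin{equation}\label{weak}
i\int\big(u(t')-u(t)\big)\bar g\,dx=\int_t^{t'}\!\!\int\Big(D^su\,\overline{D^sg}-f(u)\bar g\Big)dx\,d\tau
\end{equation}
for $g\in C_c^\infty$. By density and Lemma \ref{cutoff}, this remains true for $g=w(\cdot/R)h$ with $h\in X$. The next lemma bounds the flux of the weighted mass. It is important that its right side is homogeneous of degree one in $(\mu_1,K)$.

\begin{lemma}\label{flux}
Along any solution, $\mu_1(u(t))$ is continuously differentiable and
$$\Big|\frac d{dt}\mu_1\Big|\lesssim\mu_1^{\frac1{2s}}(K+\mu_1)^{1-\frac1{2s}}.$$
\end{lemma}

\begin{proof}
Taking $g=w\,(u(t')+u(t))$ in \eqref{weak} and letting $t'\to t$, we find
$$\frac d{dt}\mu_1=2\Im\int D^su\,\overline{D^s(wu)}\,dx.$$
If $s=1$, the claim follows from $|\nabla w|\lesssim w$.

Let $s<1$ and put $g=w^{1/2}u$. By Lemma \ref{cutoff}, $\|g\|_{L^2}^2=\mu_1$ and $K(g)\lesssim K+\mu_1$. The double integral formula for the $\dot H^s$ inner product shows that $\frac d{dt}\mu_1$ is a constant multiple of the absolutely convergent integral
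$$\iint\frac{b(x,y)}{|x-y|^{d+2s}}\Im\big(g(x)\overline{g(y)}\big)dxdy,\qquad b(x,y)=\frac{w(x)-w(y)}{\sqrt{w(x)w(y)}}.$$
Let $z=x-y$. For $|z|\geq1$ we have $|b|\lesssim|z|^{a/2}$. For $|z|<1$ we have $b=z\cdot\nabla\log w(x)+O(|z|^2)$. By Schur's test, the region $|z|\geq1$ and the remainder $O(|z|^2)$ contribute $O(\mu_1)$.

What is left is the limit as $\eps\to0$ of
$$\Im\int g\,\nabla\log w\cdot\overline{k_\eps*g}\,dx,\qquad k_\eps(z)=\frac z{|z|^{d+2s}}\mathbf 1_{\eps<|z|<1}.$$
The integrals $\int_{\rho_1}^{\rho_2}\rho^{-2s}\sin\rho\,d\rho$ are bounded uniformly in $0<\rho_1<\rho_2$. Polar coordinates therefore give $|\widehat{k_\eps}(\xi)|\lesssim|\xi|^{2s-1}$. Since $0\leq2s-1\leq s$, the last integral is bounded by a constant times
$$\|g\|_{L^2}\|D^{2s-1}g\|_{L^2}\leq\|g\|_{L^2}^{1/s}K(g)^{1-\frac1{2s}}.$$
This proves the lemma.
\end{proof}

\section{Growth Criterion for the Critical Norm}

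In this section we show that Theorem \ref{scales} implies Theorem \ref{main}. The first lemma adds up the contributions of the different scales.

\begin{lemma}\label{sum}
For $1\leq q\leq\infty$,
$$\big\|R^{-s_c}\mu_R(u)^{1/2}\big\|_{L^q((0,\infty),\,dR/R)}\lesssim\|u\|_{L^{p_c,q}}.$$
\end{lemma}

\begin{proof}
Let $u^*(|x|)$ be the symmetric decreasing rearrangement of $u$, and put $b_j=2^{jd/p_c}u^*(2^j)$. Then $\|(b_j)\|_{\ell^q}\sim\|u\|_{L^{p_c,q}}$, and $\mu_R(u)\leq\mu_R(u^*)$ by the Hardy--Littlewood inequality. Since $d-\frac{2d}{p_c}=2s_c$, the integral of $(u^*)^2$ over $2^j\leq|x|\leq2^{j+1}$ is $O(2^{2s_cj}b_j^2)$. For $2^k\leq R\leq2^{k+1}$ it follows that
$$R^{-s_c}\mu_R(u)^{1/2}\lesssim\sum_j2^{-\delta|j-k|}b_j,\qquad\delta=\min\Big(s_c,\frac a2-s_c\Big)>0.$$
Young's inequality on $\mathbb Z$ concludes the proof.
\end{proof}

The second lemma is the scaling lower bound on the blow-up rate. For $s=1$ it is classical (see \cite{Caz}). We give a proof that does not use a local theory.

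\begin{lemma}\label{lower}
Let $u$ be a solution on $[0,T)$ with $T<\infty$ and $\limsup_{t\to T}K(u(t))=\infty$. Then
$$K(u(t))+|E[u]|\gtrsim(T-t)^{-\frac{s-s_c}s},\qquad 0\leq t<T.$$
\end{lemma}

\begin{proof}
Take any $k>K(u(t))+|E[u]|$, and let $t'\in(t,T)$ be the first later time at which $K=6k$. Energy conservation gives $P=(p+1)(\frac12K-E)$. Hence $K+P\lesssim k$ on $[t,t']$, while
$$P(u(t))\leq(p+1)k,\qquad P(u(t'))\geq2(p+1)k.$$
The difference $h=u(t')-u(t)$ thus satisfies $P(h)\sim k$ and $K(h)\lesssim k$.

We use \eqref{weak} with $g=w(\cdot/R)h$ and let $R\to\infty$. By \eqref{mono} we have $R^{-2s}\mu_R(h)\to0$, so Lemma \ref{cutoff} and H\"older's inequality yield $\|h\|_{L^2}^2\lesssim(T-t)k$. Now \eqref{GN} gives
$$k\lesssim k^{d\theta}\big((T-t)k\big)^\omega=k^{1+2s\theta}(T-t)^{2\theta(s-s_c)},$$
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{scales}]
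We may suppose $u(t)\neq0$. Put
$$L=K(u(t))^{-\frac1{2(s-s_c)}},\qquad R_0=\min\Big(t^{\frac1{2s}},(e_0/E_+)^{\frac1{2(s-s_c)}}\Big),$$
where $e_0/0=\infty$. If $L\geq R_0$, then \eqref{apriori} is immediate. Otherwise every $R\in[L,R_0]$ satisfies \eqref{window}. Theorem \ref{scales} and Lemma \ref{sum} then give
$$\eps_0^{q/2}\log\frac{R_0}L\leq\int_L^{R_0}\big(R^{-2s_c}\mu_R(u(t))\big)^{q/2}\frac{dR}R\lesssim\|u(t)\|_{L^{p_c,q}}^q .$$
This is \eqref{apriori}.

In the situation of (ii), Lemma \ref{lower} shows that $\log K(u(t))\gtrsim|\log(T-t)|$ for $t$ near $T$. Taking logarithms in \eqref{apriori} proves the Lorentz bound. The choice $q=p_c$ gives the first inequality in \eqref{rates}. The choice $q=2$ and the embedding $\dot H^{s_c}\subset L^{p_c,2}$ from \cite{Peetre} give the second.
\end{proof}

\section{Morawetz Estimates}

\subsection{Virial Identity}
Define the radial function $\varphi$ by $\nabla\varphi=x\chi(x)$ and $\varphi(0)=0$, and let $\varphi_R=R^2\varphi(\cdot/R)$. Then $\nabla^2\varphi_R\leq{\rm Id}$, with equality on $|x|\leq R$, and $\nabla\varphi_R$ is supported in $|x|\leq2R$. For $u\in C_c^\infty$ set
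$$\cM_R(u)=2\Im\int\bar u\,\nabla\varphi_R\cdot\nabla u\,dx,$$
$$\mathcal B_R(u)=\int\Big(4\partial_j\partial_k\varphi_R\,\partial_j\bar u\,\partial_ku-\Delta^2\varphi_R|u|^2\Big)dx .$$
If $s=1$, we put $\cQ_R=\mathcal B_R$. If $s<1$, we follow \cite{BHL} and put
$$\cQ_R(u)=\int_0^\infty\lambda^s\mathcal B_R(u_\lambda)\,d\lambda,\qquad u_\lambda=\sqrt{\tfrac{\sin\pi s}\pi}\,(\lambda-\Delta)^{-1}u .$$
Plancherel's theorem gives
\begin{equation}\label{planch}
\int_0^\infty\lambda^s\|\nabla u_\lambda\|_{L^2}^2d\lambda=sK(u).
\end{equation}

\begin{lemma}\label{forms}
The quadratic forms $\cM_R$ and $\cQ_R$ extend continuously to $X$, and
\begin{align}
|\cM_R|&\lesssim R\,\mu_R^{1-\frac1{2s}}\big(K+R^{-2s}\mu_R\big)^{\frac1{2s}},\label{Mbound}\\
\cQ_R&\leq4sK+C\big(R^{-2s}\mu_RK\big)^{1/2}+CR^{-2s}\mu_R .\label{Qbound}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $R=1$. Let $u\in C_c^\infty$. Since $\chi(\cdot/2)=1$ on the support of $\nabla\varphi$,
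$$|\cM_1(u)|\leq2\|u\nabla\varphi\|_{\dot H^{1/2}}\|\chi(\cdot/2)u\|_{\dot H^{1/2}}.$$
Interpolation between $L^2$ and $\dot H^s$ and Lemma \ref{cutoff} give \eqref{Mbound}.

By \eqref{planch}, the Hessian term of $\cQ_1$ is at most $4sK$, and its absolute value is $O(K)$. When $s=1$, the other term is $O(\mu_1)$. Both \eqref{Qbound} and the continuity of $\cQ_1$ will therefore follow if we show, for $s<1$, that
\begin{equation}\label{bilap}
\int_0^\infty\lambda^s\Big|\int\Delta^2\varphi\,|u_\lambda|^2dx\Big|d\lambda\lesssim\mu_1+(\mu_1K)^{1/2}.
\end{equation}

Let $B=\{|x|\leq2\}$. The kernel $G_\lambda$ of $\lambda(\lambda-\Delta)^{-1}$ is a radially decreasing probability density. So $G_\lambda*\mathbf 1_B$ is dominated by the maximal function of $\mathbf 1_B$, which is $O(\langle x\rangle^{-d})$. Jensen's inequality and $a<d$ give
\begin{equation}\label{res1}
\lambda^2\|u_\lambda\|_{L^2(B)}^2\lesssim\int(G_\lambda*\mathbf 1_B)|u|^2dx\lesssim\mu_1 .
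\end{equation}
Thus the range $\lambda\geq1$ contributes $O(\mu_1)$ to \eqref{bilap}.

For $\lambda\leq1$, we estimate the frequencies $|\xi|\geq1$ of $\nabla u_\lambda$ in $L^2$ and the frequencies $|\xi|<1$ in $L^\infty$. Since $d\geq2$,
\begin{equation}\label{res2}
\|\nabla u_\lambda\|_{L^2(B)}^2\lesssim K+K\int_0^1\frac{\rho^{3-2s}}{(\lambda+\rho^2)^2}d\rho\lesssim\lambda^{-s}K .
\end{equation}
One integration by parts, \eqref{res1} and \eqref{res2} give
$$\Big|\int\Delta^2\varphi\,|u_\lambda|^2dx\Big|\lesssim\|u_\lambda\|_{L^2(B)}\|\nabla u_\lambda\|_{L^2(B)}\lesssim\lambda^{-1-\frac s2}(\mu_1K)^{1/2}.$$
This is integrable against $\lambda^sd\lambda$ on $(0,1)$, and \eqref{bilap} follows.
\end{proof}

\begin{lemma}\label{virial}
Along any radial solution,
$$\frac d{dt}\cM_R(u)=\cQ_R(u)-\frac{2(p-1)}{p+1}\int\Delta\varphi_R\,|u|^{p+1}dx .$$
\end{lemma}

For $H^{2s}$ solutions this is the identity of \cite{BHL}, or of \cite{OT} when $s=1$. The extension to our class is proved in the appendix.

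\subsection{Coercivity}
A solution with small weighted mass and small energy cannot cross the level $K=1$.

\begin{lemma}\label{gap}
There is $m_0\in(0,1]$ such that every radial $u\in X$ with $K(u)=1$ and $\mu_1(u)\leq m_0$ has $E[u]\geq\frac14$.
\end{lemma}

\begin{proof}
Apply \eqref{GN} and Lemma \ref{cutoff} to $\chi u$, and use Lemma \ref{exterior} with $R=1$. For $\mu_1\leq1$ this gives $P(u)\lesssim\mu_1^\omega+\mu_1$. The claim follows because $\omega>0$.
\end{proof}

Define positive exponents $\gamma,\kappa,\nu$ by
\begin{equation}\label{exps}
\gamma=\frac{2s\theta(d-1)}{1-\theta},\qquad\frac1\kappa=\frac1\gamma+1-\frac1{2s},\qquad\nu=\frac\kappa\gamma=1-\kappa\Big(1-\frac1{2s}\Big).
\end{equation}
Since $d\theta>1$, we have $\gamma>2s$ and $b:=d(p-1)-4s>0$.

\begin{lemma}\label{ode}
Let $0<m\leq A$ and $0<R\leq1$. At any time at which a radial solution satisfies $\mu_1\leq m$, we have
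\begin{align}
\frac d{dt}\cM_R&\leq-\frac b2K+C_A\big(E_++mR^{-\gamma}\big),\label{ode1}\\
|\cM_R|&\leq CR^{1/\nu}\big(K+mR^{-\gamma}\big).\label{ode2}
\end{align}
\end{lemma}

\begin{proof}
We have $\mu_R\leq m$, and hence $R^{-2s}\mu_R\leq mR^{-\gamma}$. The function $\Delta\varphi_R$ is bounded uniformly in $R$ and equals $d$ on $|x|\leq R$. Moreover,
$$4sK-\frac{2d(p-1)}{p+1}P=2d(p-1)E-bK .$$
Lemma \ref{virial} and \eqref{Qbound} therefore give
$$\frac d{dt}\cM_R\leq-\frac{3b}4K+C\big(E_++mR^{-\gamma}\big)+C\int_{|x|\geq R}|u|^{p+1}dx .$$
By Lemma \ref{exterior}, the last integral is bounded by a constant times
$$A^{2s\theta}(mR^{-\gamma})^{1-\theta}(K+mR^{-\gamma})^\theta .$$
Since $\theta<1$, Young's inequality proves \eqref{ode1}.

As $\frac1{2s}\leq1$, the right side of \eqref{Mbound} is at most
$$R\,m^{1-\frac1{2s}}(mR^{-\gamma})^{\frac1{2s}-1}(K+mR^{-\gamma}).$$
This gives \eqref{ode2}, because $1+\gamma(1-\frac1{2s})=\frac1\nu$.
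\end{proof}

\subsection{Morawetz Estimate}
The next estimate needs no information on $K$ at the endpoints of the time interval. For $s=1$, the choice of $R$ in its proof is the one behind the bound of Merle, Rapha\"el and Szeftel \cite{MRS2} on the blow-up rate. We absorb the boundary terms by the iteration of Giaquinta and Giusti \cite{GG}, which also works for $s=\frac12$. For a compact interval $J$, let $3J$ be the concentric interval of length $3|J|$.

\begin{proposition}\label{morawetz}
Let $0<m\leq A$ and $0<|J|\leq1$. If $u$ is a radial solution on $3J$ with $\mu_1(u(t))\leq m$ there, then
$$\frac1{|J|}\int_JK(u(t))\,dt\leq C_A\big(E_++m|J|^{-\kappa}\big).$$
\end{proposition}

\begin{proof}
We may assume $J=[-\ell/2,\ell/2]$. Put $\Phi(\rho)=\int_{-\rho}^\rho K\,dt$. Let $\frac\ell2\leq\rho<\rho'\leq\frac{3\ell}2$ and $h=\rho'-\rho$, so that $h\leq1$. Integrate \eqref{ode1} over $[-\tau,\tau]$, average over $\tau\in[\rho,\rho']$, and use \eqref{ode2}. For every $R\leq1$ this gives
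\begin{align*}
\frac b2\Phi(\rho)&\leq\frac1h\int_{-\rho'}^{\rho'}|\cM_R|\,dt+C_A\ell\big(E_++mR^{-\gamma}\big)\\
&\leq\frac{CR^{1/\nu}}h\big(\Phi(\rho')+3\ell mR^{-\gamma}\big)+C_A\ell\big(E_++mR^{-\gamma}\big).
\end{align*}
Choose $R=(ch)^\nu$, so that $R^{-\gamma}=(ch)^{-\kappa}$. If $c=c(d,s,p)\in(0,1]$ is small enough, we obtain
$$\Phi(\rho)\leq2^{-\kappa-1}\Phi(\rho')+C_A\ell\big(E_++mh^{-\kappa}\big).$$
We iterate this along $\rho_j=\frac{3\ell}2-2^{-j}\ell$, $j\geq0$. Since $\Phi(3\ell/2)$ is finite,
$$\Phi(\ell/2)\leq C_A\ell\sum_{j\geq0}2^{-j(\kappa+1)}\big(E_++m2^{(j+1)\kappa}\ell^{-\kappa}\big)\lesssim_A\ell\big(E_++m\ell^{-\kappa}\big).$$
This is the claimed estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
The function
$$v(\tau,x)=R^{\frac{2s}{p-1}}\,\overline{u(t-R^{2s}\tau,Rx)}$$
is a radial solution on $[0,1]$. By \eqref{window},
$$E[v]\leq e_0,\qquad K(v(0))\geq1,\qquad\mu_1(v(0))=R^{-2s_c}\mu_R(u(t)).$$
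Let $C_1$ be the constant of Proposition \ref{morawetz} for $A=1$, and set $e_0=\min(\frac18,\frac1{2C_1})$. Suppose that
\begin{equation}\label{small}
\mu_1(v(0))\leq\frac m2\qquad\text{for some }m\in(0,m_0].
\end{equation}
We will bound $m$ from below by a constant depending only on $d,s,p$.

Let $\tau_0\in(0,1]$ be a constant to be chosen. Let $\tau_1\in(0,\tau_0]$ be the largest time such that $\mu_1(v)\leq m$ on $[0,\tau_1]$.

\smallskip
{\bf Estimate of the kinetic energy.} By Lemma \ref{gap}, $K(v)$ never equals $1$ on $[0,\tau_1]$. By continuity, $K(v)>1$ there. In particular $C_1E_+\leq\frac12K(v)$, so the energy term in Proposition \ref{morawetz} can be absorbed. Whenever $3J\subset[0,\tau_1]$, we obtain
\begin{equation}\label{avg}
1\leq\frac1{|J|}\int_JK(v)\,d\tau\leq2C_1m|J|^{-\kappa}.
\end{equation}

\smallskip
{\bf Estimate of the weighted mass.} For such an interval $J$, Lemma \ref{flux}, Jensen's inequality, \eqref{avg} and \eqref{exps} give
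$$\int_J\Big|\frac d{d\tau}\mu_1(v)\Big|d\tau\lesssim m^{\frac1{2s}}|J|\big(m|J|^{-\kappa}\big)^{1-\frac1{2s}}=m|J|^\nu .$$
The intervals $[2^{-j-1}\tau_1,2^{-j}\tau_1]$, $j\geq1$, and their reflections about $\tau_1/2$ cover $(0,\tau_1)$. Their triples lie in $[0,\tau_1]$. Since $\nu>0$, we can sum over them and get
$$\mu_1(v(\tau_1))\leq\frac m2+C_2m\tau_1^\nu,\qquad C_2=C_2(d,s,p).$$
Choose $\tau_0=\min(1,(4C_2)^{-1/\nu})$. Then $\mu_1(v(\tau_1))\leq\frac34m$, and the maximality of $\tau_1$ forces $\tau_1=\tau_0$.

\smallskip
We may now apply \eqref{avg} to $J=[\tau_0/3,2\tau_0/3]$, which yields
$$m\geq m_1:=\frac{(\tau_0/3)^\kappa}{2C_1}.$$
Hence \eqref{small} is false for $m=\frac12\min(m_0,m_1)$. The theorem follows with $\eps_0=\frac14\min(m_0,m_1)$.
\end{proof}

By Section 3, Theorem \ref{main} is now proved as well.

\section{Appendix}

\subsection{Virial Identity}
We prove Lemma \ref{virial}. By \eqref{scaling} we may take $R=1$. Let $\Lambda=2\nabla\varphi\cdot\nabla+\Delta\varphi$. This operator is skew-adjoint, $\cM_1(v)=\Im\int\bar v\Lambda v\,dx$, and
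$$[-\Delta,\Lambda]=-4\partial_j(\partial_j\partial_k\varphi)\partial_k-\Delta^2\varphi .$$
For $s<1$, Balakrishnan's formula gives, as in \cite{BHL},
$$[(-\Delta)^s,\Lambda]=\frac{\sin\pi s}\pi\int_0^\infty\lambda^s(\lambda-\Delta)^{-1}[-\Delta,\Lambda](\lambda-\Delta)^{-1}d\lambda .$$
In both cases, for $v\in C_c^\infty$,
\begin{equation}\label{linear}
2\Re\int\overline{(-\Delta)^sv}\,\Lambda v\,dx=\cQ_1(v).
\end{equation}

Let $\eta_\eps$ be a standard non-negative radial mollifier supported in $|x|\leq\eps<1$, and write $g^\eps=\eta_\eps*g$. By density, \eqref{linear} holds for $v=u^\eps$ with $u\in X$. Mollifying the equation, we get
$$\frac d{dt}\cM_1(u^\eps)=\cQ_1(u^\eps)-\frac{2(p-1)}{p+1}\int\Delta\varphi\,|u^\eps|^{p+1}dx-2\Re\int\overline{F_\eps}\,\Lambda u^\eps dx,$$
where $F_\eps=f(u)^\eps-f(u^\eps)$. We have $u^\eps\to u$ in $X$ and $F_\eps\to0$ in $L^{(p+1)/p}$. After integrating in time, it therefore suffices to show that
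\begin{equation}\label{comm}
\int_{|x|\leq2}|x|\,|F_\eps|\,|\nabla u^\eps|\,dx\longrightarrow0,
\end{equation}
boundedly on compact time intervals. This is a commutator estimate in the style of \cite{CET}. In its proof the constants may depend on $u$.

On $|x|\leq2\eps$ we have $|x||\nabla u^\eps|\leq2\eps|\nabla\eta_\eps|*|u|$. By H\"older's inequality, this region contributes $O\big(\int_{|x|\leq3\eps}|u|^{p+1}dx\big)$, which tends to zero.

For the remaining region, choose $\sigma\in(\frac12,1)$ such that $u$ is locally bounded in time with values in $H^\sigma_{\rm loc}$ and
$$\beta_1:=\Big(\frac d2-\sigma\Big)(p-1)<2\sigma .$$
For $\frac12<s<1$ we take $\sigma=s$. For $s=1$ we take $\sigma$ close to $1$. For $s=\frac12$ we use the additional regularity in the definition of a solution.

Replacing $u$ by $\chi(\cdot/3)u$ does not change \eqref{comm}, so we may assume $u\in H^\sigma$. Lemma \ref{strauss} gives $|u(y)|^{p-1}\lesssim|y|^{-\beta_1}$. For $|x|\geq2\eps$ it follows that
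$$|F_\eps(x)|\lesssim|x|^{-\beta_1}\int\eta_\eps(x-y)\,|u(y)-u^\eps(x)|\,dy .$$
The last integral is $O(\eps^\sigma)$ in $L^2_x$, and $\|\nabla u^\eps\|_{L^2}\lesssim\eps^{\sigma-1}$. The region $2\eps\leq|x|\leq2$ thus contributes $O(\eps^{2\sigma-1}+\eps^{2\sigma-\beta_1})$. This proves \eqref{comm}, and with it Lemma \ref{virial}.

\subsection{Upper bounds on the blow-up rate}
Proposition \ref{morawetz} also gives a complement to Lemma \ref{lower}. For $s=1$, part (a) below is the bound of \cite{MRS2}, which is attained by collapsing rings. Part (b) says that a bound in the weak critical space forces the self-similar rate on average.

\begin{proposition}
Assume \eqref{range}. Let $u$ be a radial solution on $[0,T)$ with $T<\infty$, and let $\overline K(t)$ be the mean of $K(u)$ over $J_t=[t,t+\frac{T-t}3]$. For $t$ close to $T$:

{\rm(a)} if $\sup_t\|u(t)\|_{L^2}<\infty$, then $\overline K(t)\leq C_u(T-t)^{-\kappa}$;

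{\rm(b)} if $\sup_t\|u(t)\|_{L^{p_c,\infty}}<\infty$, then $\overline K(t)\leq C_u(T-t)^{-\frac{s-s_c}s}$.
\end{proposition}

\begin{proof}
For $t$ close to $T$ we have $3J_t\subset[0,T)$ and $|J_t|\leq1$. Part (a) follows from Proposition \ref{morawetz} and $\mu_1\leq\|u\|_{L^2}^2$.

In case (b), Lemma \ref{sum} with $q=\infty$ bounds $R^{-2s_c}\mu_R(u)$ uniformly in $R$ and in time. Rescale by \eqref{scaling} with $R^{2s}=|J_t|$ and apply Proposition \ref{morawetz} on the resulting interval of unit length. This gives $R^{2(s-s_c)}\overline K(t)\leq C_u$.
\end{proof}

\end{document}
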